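\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\di}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\dd}{\textup{d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\Nili}{{\mathrm{Nil}^3_1}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of maximal surfaces via the Monge form]{Singularities of maximal surfaces in the Lorentzian Heisenberg group via the Monge form}
\author{Claude}
\date{Autonomous unpublished manuscript}

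\begin{abstract}
Brander and Kobayashi proved that the generic singularities of spacelike maximal surfaces in the Lorentzian Heisenberg group are the cuspidal edge, the swallowtail and the cuspidal cross-cap, and gave criteria for each. We give a short proof, by writing the associated Euclidean surface of constant mean curvature as a graph over a vertical tangent plane. Three Taylor coefficients of this graph decide the type of the singularity, and the Cauchy--Kovalevskaya theorem replaces loop groups in the proof of genericity. The same description shows that, the round sphere apart, almost every rotation of the Gauss map leaves only these three singularities. It also shows that a maximal disc whose null boundary has only these singularities has at least four cuspidal cross-caps.
\end{abstract}

\keywords{Maximal surfaces, Heisenberg group, constant mean curvature, frontals, singularities}
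\subjclass[2020]{Primary 53A10; Secondary 53C42, 57R45}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Nili$ denote the Heisenberg group with a left-invariant Lorentzian metric for which the center is timelike. Spacelike surfaces of mean curvature zero in $\Nili$ have harmonic Gauss maps into $\SSS^2$, and none of them is complete (Lee \cite{lee1}). Brander and Kobayashi \cite{bk} allowed the Gauss map to cross the equator, where the surface becomes singular. Their main result is that the generic singularities are the cuspidal edge, the swallowtail and the cuspidal cross-cap, with an explicit criterion for each. The same list had been found for maximal surfaces in Minkowski space \cite{uy,fsuy}.

The proof in \cite{bk}, which is the only one we know of, has two parts. The first follows \cite{uy,fsuy}. It computes, in terms of the complex Gauss map, the Euclidean unit normal, the null directions of the surface and of this normal, the singular direction, and the derivatives of the resulting determinants. The second part derives genericity from the loop group representation \cite{dpw}, using the Iwasawa and Birkhoff decompositions and Wu's formula for the normalized potential.

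\subsection{Surfaces with a vertical tangent plane}
The harmonic map is also the Gauss map of a regular surface $X$ in $\R^3$ of constant mean curvature (CMC) $1/2$. The maximal surface is singular exactly where $X$ has a vertical tangent plane. We write $X$ as a graph $(u(s,t),s,t)$ over this plane, with $t$ vertical. After a shear of the target, the maximal surface becomes
\[
 (u,s,w), \qquad \text{with} \quad w_t=\frac{u_s\,u_t}{\sqrt{1+u_s^2+u_t^2}}.
\]
In these coordinates the singular set is $u_t=0$ and the null direction is $\partial_t$, and the three singularities are recognized from the numbers $u_{tt}$, $u_{st}$ and $u_{ttt}$. The criteria of \cite{bk} follow by Taylor expansion. Genericity holds because the three numbers can be prescribed freely. As in \cite{bk}, we use the general recognition criteria for frontals from \cite{krsuy,fsuy}. From \cite{bk} itself we take only definitions.

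The passage from $X$ to the maximal surface is a parametric form of Lee's twin correspondence \cite{lee2}. A description of the singularities in terms of $X$ appears in \cite[Theorem 6.1]{bk}, where it is deduced from the criteria and from a loop group solution of a Cauchy problem. Here we argue in the opposite direction. Akamine and Kiyohara \cite{ak} have obtained criteria for timelike minimal surfaces, and also express them through the dual CMC surface. The Monge form is the classical tool for studying apparent contours \cite{bg}, and viewing a frontal as a lift of a map to the plane is the idea behind Ishikawa's openings \cite{ishikawa}.

\subsection{Outline of this article}
Section \ref{sec:twin} contains the definitions and the results we quote. In Section \ref{sec:sing} we prove the theorem of Brander and Kobayashi: Theorem \ref{thm:criteria} contains their Theorems 4.1 and 4.4, and Theorem \ref{thm:generic} is their Theorem 4.9. Corollary \ref{cor:dpw} restates the result for loop group potentials. (Numbers refer to the arXiv version of \cite{bk}.) Section \ref{sec:contour}, which is not needed for the proof, gives two applications: a global genericity theorem, and a four-vertex theorem for maximal discs.

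\section{Maximal surfaces in \texorpdfstring{$\Nili$}{Nil3} and their twins}\label{sec:twin}

\subsection{Generalized maximal surfaces}
We take $\Nili$ to be $\R^3$ with the metric
\[
 \dd x_1^2+\dd x_2^2-\theta^2, \qquad \theta=\dd x_3+\tfrac12(x_2\,\dd x_1-x_1\,\dd x_2).
\]
The left-invariant frame dual to $\dd x_1,\dd x_2,\theta$ is $e_1,e_2,e_3$. Left translations and rotations about the $x_3$-axis are isometries. The standard basis of Euclidean space is $E_1,E_2,E_3$, and $E_3$ is called vertical.

Let $M$ be a simply connected Riemann surface with local coordinate $z=x+iy$, and let $g:M\to\C\cup\{\infty\}$ be a nowhere holomorphic harmonic map into the sphere. Set
\[
 \omega=\frac{-2i\,\partial_z\bar g}{(1+|g|^2)^2},\qquad
 B=\frac i2\,g_z\,\omega,\qquad
 N=\frac{(2\Re g,\ 2\Im g,\ |g|^2-1)}{1+|g|^2}.
\]
The \emph{generalized maximal surface} with Gauss map $g$ is the map $f:M\to\Nili$, unique up to left translation, with
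\begin{equation}\label{eq:f}
 f^{-1}f_z=\omega\,\bigl(-i(1-g^2)\,e_1+(1+g^2)\,e_2+2g\,e_3\bigr).
\end{equation}
This is the spinor formula of \cite[Section 3]{bk}, written in terms of $g=\psi_1/\overline{\psi_2}$ and $\omega=i\,\overline{\psi_2}^{\,2}$. The right hand side extends smoothly over the points where $g=\infty$. The form $B\,\dd z^2$ is the Abresch--Rosenberg differential.

\subsection{The associated CMC surface}
Kenmotsu's theorem \cite{kenmotsu} states that
\begin{equation}\label{eq:X}
 X_z=\omega\,\bigl(-i(1-g^2),\ 1+g^2,\ -2ig\bigr)
\end{equation}
defines a conformal immersion $X:M\to\R^3$ with unit normal $N$ and mean curvature $H=1/2$ with respect to $N$, and that every simply connected CMC $1/2$ surface arises in this way. By \eqref{eq:f} and \eqref{eq:X}, the maps $f$ and $X$ determine each other up to translations.

\begin{lemma}\label{lem:twin}
The form $(N+\tfrac12X)\times\dd X$ is closed. Up to translation, $f$ is given by
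\begin{equation}\label{eq:twin}
 f_1=X_1,\qquad f_2=X_2,\qquad f^*\theta=N_1\,\dd X_2-N_2\,\dd X_1 .
\end{equation}
\end{lemma}

\begin{proof}
The exterior derivative of the form is $(1-2H)\,X_x\times X_y\,\dd x\wedge\dd y=0$. The last equation in \eqref{eq:twin} says that $\dd f_3$ is the third component of this form, so it can be solved. Since $N_1\,\partial_zX_2-N_2\,\partial_zX_1=2g\omega$, the solution satisfies \eqref{eq:f}.
\end{proof}

\subsection{Frontals}
A map $f(s,t)$ into $\R^3$ is a \emph{frontal} if it has a smooth, nowhere zero normal field $L$, and a \emph{front} where $(f,L/|L|)$ is an immersion. Write $f_s\times f_t=\mu L$. A singular point, that is, a zero of $\mu$, is \emph{non-degenerate} if $\dd\mu\neq0$ there. When $L$ is regarded as a covector, these notions are invariant under diffeomorphisms of source and target. By \eqref{eq:twin}, a generalized maximal surface is a frontal, with the covector $\theta+N_2\,\dd x_1-N_1\,\dd x_2$.

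A germ is a \emph{cuspidal edge}, a \emph{swallowtail} or a \emph{cuspidal cross-cap} if such diffeomorphisms take it, respectively, to
\[
 (s,t^2,t^3),\qquad (s,\,4t^3+2st,\,3t^4+st^2),\qquad (s,t^2,st^3).
\]
All three are non-degenerate, and the first two are fronts.

\begin{theorem}[{\cite[Proposition 1.3]{krsuy}, \cite[Theorem 1.4]{fsuy}}]\label{thm:recognition}
Let $p$ be a non-degenerate singular point of a frontal $f$, and let $\gamma$ be a regular parametrization of the singular set with $\gamma(0)=p$. Let $\eta$ be a vector field spanning $\ker\dd f$ along $\gamma$. Let $Y$ be a vector field along $f$ with $\langle L,Y\rangle=0$ and $Y(p)$ not in the image of $\dd f_p$. Along $\gamma$, set
\[
 \Delta=\det(\dot\gamma,\eta),\qquad \psi=\langle L,\dd Y(\eta)\rangle .
\]
Then the germ of $f$ at $p$ is:
\begin{enumerate}
\item a cuspidal edge if and only if it is a front and $\Delta(0)\ne0$;
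\item a swallowtail if and only if it is a front and $\Delta$ has a simple zero at $0$;
\item a cuspidal cross-cap if and only if $\Delta(0)\neq0$ and $\psi$ has a simple zero at $0$.
\end{enumerate}
\end{theorem}

\section{The generic singularities}\label{sec:sing}

\subsection{Criteria for the three singularities}
By \eqref{eq:twin}, $\dd f$ kills a vector if and only if $\dd X$ maps it to a multiple of $E_3$. So $f$ is singular exactly where $N_3=0$, that is, where $|g|=1$.

Let $p$ be a singular point. A rotation about the vertical axis multiplies $g$ by a unimodular constant and leaves $g\omega$ and $B$ unchanged. We may therefore assume that $g(p)=1$, so that $N(p)=E_1$, and that $X(p)=f(p)=0$. Then, near $p$,
\begin{equation}\label{eq:monge}
 X=(u(s,t),\,s,\,t),\qquad N=\frac{(1,-u_s,-u_t)}{W},\qquad W=\sqrt{1+u_s^2+u_t^2},
\end{equation}
where $u=O(2)$. Here $O(k)$ denotes a smooth function vanishing to order at least $k$ at $p$. The equation $H=1/2$ is
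\begin{equation}\label{eq:cmc}
 (1+u_t^2)\,u_{ss}-2u_su_t\,u_{st}+(1+u_s^2)\,u_{tt}=W^3 .
\end{equation}
In particular,
\begin{equation}\label{eq:trace}
 u_{ss}+u_{tt}=1+O(2),\qquad \text{and so}\quad u_{sst}(p)=-u_{ttt}(p).
\end{equation}

Call the coordinate $z$ \emph{normalized} at $p$ if $g\omega=1+O(2)$. Since $t_z=-2ig\omega$ by \eqref{eq:X}, this holds when $t=4\Im z+O(3)$. Such a coordinate exists: $X_{z\bar z}$ is normal, so $t_{z\bar z}(p)=0$, and the $2$-jet of $t$ is the imaginary part of a holomorphic $2$-jet. Finally, put
\[
 A=\frac{g_z}{g^2\omega},\qquad C=\frac{(\Im A)_z}{(\log|g|)_z},
\]
the latter being used only at non-degenerate points.

\begin{theorem}[Brander--Kobayashi criteria]\label{thm:criteria}
The singular set of a generalized maximal surface $f$ is $\{|g|=1\}$. At a singular point $p$, each property of $f$ in the table is equivalent to each of the three conditions in its row, evaluated at $p$. The last column refers to a normalized coordinate.
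\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & Monge form & Gauss map & Differential $B$\\ \hline
degenerate & $u_{tt}=u_{st}=0$ & $A=-2i$ & $B=1$\\ \hline
front & $u_{st}\ne0$ & $\Re A\ne0$ & $\Im B\neq0$\\ \hline
cuspidal edge & $u_{tt}u_{st}\ne0$ & $\Re A\neq0$, $\Im A\ne-2$ & $\Re B\ne1$, $\Im B\ne0$\\ \hline
swallowtail & $u_{tt}=0$, & $A+2i\in\R^\times$, & $B-1\in i\R^\times$,\\
 & $u_{st}u_{ttt}\ne0$ & $\Im C\ne0$ & $\Im B_z\ne0$\\ \hline
cuspidal cross-cap & $u_{st}=0$, & $A+2i\in i\R^\times$, & $B-1\in\R^\times$,\\
 & $u_{tt}u_{ttt}\ne0$ & $\Re C\ne0$ & $\Im B_z\ne0$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
\emph{The Monge form.} Compose $f$ with the diffeomorphism of $\R^3$ that replaces $x_3$ by $x_3+\frac12x_1x_2$. Then $f$ becomes $(u,s,w)$, where $\dd w=f^*\theta+u\,\dd s$. By \eqref{eq:twin} and \eqref{eq:monge},
\[
 \dd w=q\,\dd u+m\,\dd s,\qquad q=\frac{u_s}{W}=u_s+O(3),\qquad m=u+\frac1W=1+O(2).
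\]
With $Y=(1,0,q)$ and the normal $L=(-q,-m,1)$, this gives
\[
 f_t=u_t\,Y,\qquad f_s=u_s\,Y+(0,1,m),\qquad f_s\times f_t=-u_t\,L .
\]
So the singular set is $u_t=0$, the kernel of $\dd f$ along it is spanned by $\eta=\partial_t$, and $p$ is degenerate if and only if $u_{st}=u_{tt}=0$ at $p$. Since $L_t(p)=(-u_{st},0,0)$, the map is a front at $p$ if and only if $u_{st}(p)\ne0$.

If $p$ is non-degenerate, parametrize the singular set by $\dot\gamma=u_{tt}\,\partial_s-u_{st}\,\partial_t$. The functions in Theorem \ref{thm:recognition} are then
\begin{equation}\label{eq:Dpsi}
 \Delta=u_{tt},\qquad \psi=q_t=u_{st}+O(2).
\end{equation}
If $u_{tt}(p)=0$, then $\dot\Delta(0)=-u_{st}u_{ttt}$. If $u_{st}(p)=0$, then $\dot\psi(0)=u_{tt}u_{sst}=-u_{tt}u_{ttt}$, by \eqref{eq:trace}. This proves the first column of conditions.

\emph{The Gauss map.} We have $\log g=\artanh N_3+i\arg(N_1+iN_2)$, so \eqref{eq:monge} gives
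\[
 \log g=-(u_t+iu_s)+O(3).
\]
By \eqref{eq:X}, $s_z=(1+g^2)\,\omega$ and $t_z=-2ig\omega$. Since $g+1/g=2+O(2)$, the chain rule gives
\begin{equation}\label{eq:dz}
 (g\omega)^{-1}\,\partial_z=2(\partial_s-i\partial_t)+O(2)\,\partial_s .
\end{equation}
Applying this operator to $\log g$, we get $A=-4u_{st}+2i(u_{tt}-u_{ss})+O(2)$. By \eqref{eq:trace},
\begin{equation}\label{eq:A}
 A+2i=-4u_{st}+4i\,u_{tt}+O(2).
\end{equation}
Applying it to $\Im A$ and to $\log|g|$, we get, at a non-degenerate point $p$,
\[
 C=-4\,\frac{u_{stt}-iu_{ttt}}{u_{st}-iu_{tt}} .
\]
Thus $\Im C=4u_{ttt}/u_{st}$ if $u_{tt}=0$, and $\Re C=-4u_{ttt}/u_{tt}$ if $u_{st}=0$. With \eqref{eq:A}, this turns the first column into the second.

\emph{The differential.} By definition, $B=\frac i2(g\omega)^2A$. In a normalized coordinate, \eqref{eq:A}, \eqref{eq:dz} and \eqref{eq:trace} therefore give
\begin{equation}\label{eq:B}
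 B-1=-2(u_{tt}+iu_{st})+O(2),\qquad B_z(p)=8i\,(u_{ttt}+iu_{stt}),
\end{equation}
which turns the first column into the third.
\end{proof}

\subsection{The space of local solutions}
A \emph{local solution} is the germ at a point $p$ of a generalized maximal surface, up to holomorphic change of coordinate, with $f(p)=0$ and $g(p)\in[0,\infty]$. Any germ can be brought to this position by an isometry. Let $\mathcal O$ be the space of holomorphic germs at $0\in\C$, and $j^k\mathcal O$ the space of their $k$-jets. As in \cite[Section 4.4]{bk}, a type of singularity is \emph{generic} if it has codimension at most two, the dimension of the surface, among the jets of the data of local solutions.

\begin{theorem}[Brander--Kobayashi genericity theorem]\label{thm:generic}
Local solutions are in bijection with pairs $(r,\delta)\in[0,1]\times\mathcal O$, in such a way that the following hold.
\begin{enumerate}
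\item The solution is singular at $p$ if and only if $r=1/\sqrt2$. The singularity is non-degenerate if and only if $\delta(0)\ne0$.
\item The singularity is
\begin{itemize}
\item a cuspidal edge if and only if $\Re\delta(0)\ne0$ and $\Im\delta(0)\ne0$;
\item a swallowtail if and only if $\delta(0)\in i\R^\times$ and $\Im\delta'(0)\ne0$;
\item a cuspidal cross-cap if and only if $\delta(0)\in\R^\times$ and $\Im\delta'(0)\ne0$.
\end{itemize}
\item In $[0,1]\times j^k\mathcal O$, $k\ge1$, these types form submanifolds of codimension $1$, $2$ and $2$. All other singularities lie in three submanifolds of codimension $3$.
\end{enumerate}
Hence the generic singularities are exactly the cuspidal edge, the swallowtail and the cuspidal cross-cap.
\end{theorem}

\begin{proof}
By Section \ref{sec:twin}, local solutions correspond to germs of unparametrized CMC $1/2$ surfaces through the origin whose normal there is $(2r\sqrt{1-r^2},\,0,\,2r^2-1)$ for some $r\in[0,1]$. Let $R_r$ be the rotation about $E_2$ taking $E_1$ to this vector. Such a germ is the image under $R_r$ of the graph \eqref{eq:monge} of a unique solution $u=O(2)$ of \eqref{eq:cmc}.

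Solutions of the elliptic equation \eqref{eq:cmc} are real analytic, and the equation can be solved for $u_{ss}$. By the Cauchy--Kovalevskaya theorem, the solutions $u=O(2)$ are therefore in bijection with the pairs of real analytic germs $u_{tt}(0,t)$, $u_{st}(0,t)$. Such a pair is the same as one germ $\delta\in\mathcal O$, through
\[
 \delta(iy)=-2\,(u_{tt}+iu_{st})(0,4y),\qquad y\in\R .
\]
This is the bijection.

The point $p$ is singular if and only if $2r^2-1=0$, and then $R_r$ is the identity. Since $\delta(0)=-2(u_{tt}+iu_{st})$ and $\Im\delta'(0)=8u_{ttt}$, statements (1) and (2) are the first column of Theorem \ref{thm:criteria}. For (3), note that $r$, $\Re\delta(0)$, $\Im\delta(0)$ and $\Im\delta'(0)$ are independent coordinates on the jet space. By (2), a singularity is of none of the three types exactly when at least two of the last three coordinates vanish.
\end{proof}

\subsection{Comparison with loop group potentials}
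By \eqref{eq:B}, our $\delta$ has the same $1$-jet as $B-1$ in a normalized coordinate. In \cite{bk} the local solutions are parametrized instead by the potentials of \cite{dpw}. We check that the criteria read the same in those terms.

Consider a twisted holomorphic potential
\[
 \xi=\begin{pmatrix}0&1\\-1-\delta(z)&0\end{pmatrix}\lambda^{-1}\dd z+\sum_{n\ge1}\xi_n(z)\lambda^n\,\dd z .
\]
The method of \cite{dpw} solves $\dd\Phi=\Phi\xi$ with $\Phi(0)$ a twisted loop in $SU(2)$, and factors $\Phi=FV$. Here $F$ is unitary for $|\lambda|=1$, and $V$ is holomorphic for $|\lambda|<1$ with $V|_{\lambda=0}=\di(\rho,\rho^{-1})$, $\rho>0$. The Gauss map is $g=-F_{11}/F_{21}$ at $\lambda=1$. Put $r=|F_{11}|$ at $z=0$, $\lambda=1$, so that $z=0$ is singular if and only if $r=1/\sqrt2$. In that case we choose the phase of $\Phi(0)$ so that $F_{11}F_{21}=i/2$ there, as in \cite[Section 4.3]{bk}.

\begin{corollary}\label{cor:dpw}
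If $r=1/\sqrt2$, then $z$ is normalized at $0$ and $B=1+\delta$. Thus statements (1)--(3) of Theorem \ref{thm:generic} also hold for the data $(r,\delta)$ of the potential.
\end{corollary}

\begin{proof}
The form $\alpha=F^{-1}\dd F=V\xi V^{-1}-\dd V\,V^{-1}$ is skew-Hermitian for $|\lambda|=1$, so it has only terms of degree $-1$, $0$ and $1$ in $\lambda$. At $\lambda=1$, the $(1,2)$ and $(2,1)$ entries of its $\dd z$-part are $\rho^2$ and $-(1+\delta)\rho^{-2}$. Differentiating $g=-F_{11}/F_{21}$ and $\bar g=F_{22}/F_{12}$ gives
\[
 g_z=-(1+\delta)\,\rho^{-2}F_{21}^{-2},\qquad \omega=2i\rho^2F_{21}^2 .
\]
Hence $B=1+\delta$ and $g\omega=-2i\rho^2F_{11}F_{21}$.

At $z=0$ we have $V=I$ and $\alpha+\dd V=\xi$. The term of degree zero in the $(1,1)$ entry reads $\alpha_{11}+\dd\rho=0$. As $\alpha_{11}$ is imaginary and $\dd\rho$ is real, both vanish. So
\[
 \dd(F_{11}F_{21})=2\alpha_{11}F_{11}F_{21}+\alpha_{21}\bigl(|F_{11}|^2-|F_{21}|^2\bigr)
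\]
also vanishes at $0$, and $g\omega=1+O(2)$. Now use the last column of Theorem \ref{thm:criteria}.
\end{proof}

\section{Geometry of the contour and two applications}\label{sec:contour}

\subsection{The second fundamental form along the contour}
Along the singular set, $E_3$ and $T=E_3\times N$ form an orthonormal tangent frame of $X$. Let $\II$ be the second fundamental form of $X$, and put
\[
 a=\II(E_3,E_3),\qquad b=\II(E_3,T).
\]
In the chart \eqref{eq:monge} we have $a=u_{tt}/W$ and $b=u_{st}/W^2$ on $u_t=0$. By \eqref{eq:Dpsi}, these agree with $\Delta$ and $\psi$ to first order at $p$, and we obtain:

\begin{corollary}\label{cor:ab}
A singular point is degenerate if and only if $a=b=0$, and $f$ is a front there if and only if $b\neq0$. A non-degenerate singular point is a cuspidal edge if and only if $ab\ne0$. It is a swallowtail, respectively a cuspidal cross-cap, if and only if $a$, respectively $b$, has a simple zero there along the singular curve.
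\end{corollary}

The image under $X$ of the singular curve has tangent $aT-bE_3$. This is vertical at a swallowtail and horizontal at a cuspidal cross-cap, as observed in \cite[Theorem 6.1]{bk}. For the converse, the zero must be simple.

\subsection{Rotating the Gauss map}
A rotation of $X$ changes the maximal surface, and this freedom is already enough to make all of its singularities generic.

\begin{theorem}\label{thm:sard}
Suppose that $X$ is not part of a round sphere. For almost every $R\in SO(3)$, every singular point of the maximal surface associated with $RX$ is a cuspidal edge, a swallowtail or a cuspidal cross-cap.
\end{theorem}

\begin{proof}
We keep $X$ fixed and vary the vertical direction $e\in\SSS^2$. Let
\[
 \mathcal T=\{(p,e)\in M\times\SSS^2 : \langle N(p),e\rangle=0\},\qquad \pi(p,e)=e .
\]
The fibre $\pi^{-1}(e)$ is the singular set for the direction $e$. The functions $a=\II(e,e)$ and $b=\II(e,e\times N)$ are smooth on the $3$-manifold $\mathcal T$. When $e$ turns in the tangent plane towards $e\times N$, their derivatives are $2b$ and $1-2a$. Hence $S_1=\{a=0,\ b\ne0\}$ and $S_2=\{b=0,\ a\ne1/2\}$ are surfaces, regularly defined by $a$ and by $b$. All other zeros of $ab$ lie over umbilics of $X$. These are isolated, being the zeros of the holomorphic Hopf differential.

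By Sard's theorem, almost every $e$ is a regular value of both $\pi|_{S_1}$ and $\pi|_{S_2}$, and is tangent to $X$ at no umbilic. For such $e$, a singular point $p$ with $ab=0$ gives a point $(p,e)$ of $S_1$ or $S_2$. There $\pi$ is a submersion, and its fibre is transverse to that surface. The first fact says that $\dd\langle N,e\rangle\ne0$ at $p$, so $p$ is non-degenerate. The second says that the zero of $a$ or $b$ is simple. Corollary \ref{cor:ab} completes the proof.
\end{proof}

\subsection{Maximal discs with null boundary}
Following \cite{bk}, we call $f|_D$ a \emph{maximal disc with null boundary} if $N$ maps the closed set $D\subset M$ diffeomorphically onto the closed upper hemisphere. Brander and Kobayashi find two cuspidal cross-caps on the boundary, at the extrema of the height of $X$. Herglotz's argument for the four-vertex theorem (see \cite[Section 1-7]{docarmo}), combined with the flux formula for CMC surfaces \cite{kks}, gives four.

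\begin{theorem}\label{thm:four}
The boundary of a maximal disc with null boundary consists of non-degenerate singular points, and $f$ fails to be a front at four or more of them. If every boundary point is of one of the three generic types, then at least four are cuspidal cross-caps.
\end{theorem}

\begin{proof}
In the frame $T,E_3$, the shape operator of $X$ is $\left(\begin{smallmatrix}1-a&b\\b&a\end{smallmatrix}\right)$. Its determinant $K=a-a^2-b^2$ is non-zero, because $N$ is a diffeomorphism on $D$. So $(a,b)\ne(0,0)$, and we can parametrize $\partial D$ by a parameter $\tau$ with $\dot X=aT-bE_3$. Then $\dot N=-KT$. The horizontal projection $P$ of $X+N$ therefore satisfies $\dot P=(a^2+b^2)\,T$. Since $T$ turns once round the equator with non-zero speed, $P$ is a strictly convex closed plane curve.

By Lemma \ref{lem:twin}, $\oint_{\partial D}(2N+X)\times\dd X=0$. Using $N_3=0$ and integrating by parts, the horizontal components of this identity become $\oint P\,\dd X_3=0$. Also $\oint\dd X_3=0$ and $\dd X_3=-b\,\dd\tau$. Hence
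\[
 \oint\ell(P)\,b\,\dd\tau=0
\]
for every affine function $\ell$ on the plane.

If the analytic function $b$ is not identically zero, then $\ell=1$ shows that it changes sign. Suppose it does so exactly twice, and choose $\ell\not\equiv0$ vanishing at the two corresponding points of $P$. By convexity $\ell(P)\,b$ does not change sign, a contradiction. So $b$ has at least four zeros, and Corollary \ref{cor:ab} gives both claims.
\end{proof}

\begin{remark}
Non-degeneracy of the boundary alone does not force a cuspidal cross-cap. For the sphere of radius $2$ we have $N=-X/2$, so $f_3$ is constant and $f$ is a fold along the equator. Here $a=1/2$ and $b=0$, so every singular point is non-degenerate in the sense of Theorem \ref{thm:criteria}. This example is set aside in \cite{bk}, and the non-degeneracy hypothesis of \cite[Theorem 6.4]{bk} should be understood to include the simplicity of the zeros of $b$.
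\end{remark}

\end{document}
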